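\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\defn}[1]{\emph{#1}}
\tikzset{ar/.style={postaction={decorate,decoration={markings,mark=at position 0.55 with {\arrow{stealth}}}}}}
\tikzset{dot/.style={circle,fill,inner sep=1.8pt}}

\title{Measures on permutations by counting corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved, with the help of a computer, that the class of permutations has exactly 37 measures, and that the ring carrying its universal measure is $\bZ^{37}$. We give a short, self-contained proof that needs no computer. It rests on a formula that expresses the measure of a one-point extension as a sum over the four corners of a rectangle.
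\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Measures} \label{ss:meas}

Harman and Snowden \cite{HS} construct tensor categories from the following combinatorial data. Fix a class $\fF$ of finite relational structures. An \defn{amalgamation} of two embeddings $Y \to X$ and $Y \to Y'$ consists of a member $X'$ of $\fF$ and embeddings $X \to X'$ and $Y' \to X'$ whose restrictions to $Y$ coincide and whose images cover $X'$. A \defn{measure} is a function $\mu$ from embeddings in $\fF$ to a commutative ring $k$ with these properties:
\begin{enumerate}[(a)]
\item $\mu$ sends isomorphisms to $1$.
\item $\mu$ sends compositions to products.
\item For any $Y \to X$ and $Y \to Y'$ we have $\mu(Y \to X)=\sum \mu(Y' \to X')$, where the sum is over the isomorphism classes of amalgamations $X'$.
\end{enumerate}
Imposing these relations on formal symbols, one for each embedding, gives a commutative ring $\Theta(\fF)$. Its homomorphisms to $k$ are the $k$-valued measures.

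\subsection{Permutations}

Let $\fP$ be the class of \defn{permutations}, that is, finite sets with two total orders. We draw a permutation as a set of points in the open unit square, no two sharing a coordinate; the orders run from left to right and from bottom to top. We name a permutation by reading its heights from left to right. Thus the two points of $12$ rise, and those of $21$ fall.

\subsection{The main result}

Our purpose is to give a simple proof of the following theorem of Snowden \cite[Theorem~1.1]{Sno1}.

\begin{theorem} \label{thm:main}
The class $\fP$ has exactly thirty-seven $\bZ$-valued measures, and the homomorphism $\Theta(\fP) \to \bZ^{37}$ that they define is an isomorphism.
\end{theorem}

The measures are listed in Appendix~\ref{s:list}. We obtain them from a small presentation of $\Theta(\fP)$. Take generators $e_i$ and $r_i$ for $i \in \bZ/4$, and put, here and throughout,
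\begin{displaymath}
q_i=r_i-e_i, \qquad s=e_0+e_1+e_2+e_3-1.
\end{displaymath}
We will show that the following relations, for all $i$, define $\Theta(\fP)$:
\begin{gather}
e_ie_{i+1}=0, \qquad r_ir_{i+1}=0, \tag{R1} \label{R1} \\
e_i^2=e_i, \qquad q_i(e_{i-1}-e_{i+1})=0, \qquad q_i(q_i+1-e_{i-1}-e_{i+1})=0. \tag{R2} \label{R2}
\end{gather}
They can be solved at sight, and give $37=3 \cdot 7+4 \cdot 4$.

The idea is as follows. A one-point extension of a permutation is a cell in the grid drawn through its points. The linear equations for a measure say exactly that its value on a cell is $-s$ plus a weight for each corner. With this formula, the quadratic equations fall into two non-trivial cases. Two cells in a common row or column give \eqref{R1}, and a single cell gives \eqref{R2}.

\begin{remark}
Snowden asks for a combinatorial interpretation of the values of the measures \cite[\S 1.5(a)]{Sno1}. The corner formula \eqref{eq:corner} provides one for one-point extensions, and every other value is a product of these.
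\end{remark}

\subsection{Earlier work}

The proof in \cite{Sno1}, which is the only one we know of, uses Nekrasov's presentation of $\Theta$ by minimal marked structures (see \cite[\S 2]{HNS}). For $\fP$ there are 87 generators. A computer produces 547 linear and 1,404 quadratic equations, and after some reductions the resulting ring is identified using Macaulay2. Nekrasov and Snowden \cite{NS} later proved a general theorem implying that $\Theta(\fP) \cong \bZ^n$ for some $n$, but it does not determine $n$. Our proof depends on none of these results.

We do borrow some ideas. The reduction to one-point extensions is \cite[Proposition~2.7]{HNS}; we include its proof. The plan of treating the linear equations first is that of \cite{Sno1}, which found that they leave eight free parameters, and the tables there guided our choice of parameters. Snowden's work on partial orders \cite{Sno2} also solves the linear equations in closed form before turning to the quadratic ones. The grid picture is standard in the study of permutation patterns, and our count of sinks resembles the index of a face in Glass's discrete Poincar\'e index theorem \cite{Glass}. The new ingredients are the corner formula and its use to treat the quadratic equations without enumeration.

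\section{One-point extensions} \label{s:cells}

In \S \ref{s:cells}, we restate the measure axioms in terms of grids. We fix a commutative ring $k$.

\subsection{Cells}

The horizontal and vertical lines through the points of a permutation $Y$ divide the square into open rectangles, the \defn{cells} of $Y$. A point $x$ in a cell gives an extension $Y \subset Y \cup x$, and this identifies the cells with the one-point extensions of $Y$, up to isomorphism over $Y$. Points added to a permutation are always taken off the existing lines.

A \defn{cell function} $m$ assigns an element $m(C) \in k$ to each cell $C$ of each permutation $Y$, depending only on the isomorphism class of the corresponding extension. We write $m(x \mid Y)$ for its value on the cell of $Y$ containing $x$. By axioms (a) and (b), a measure restricts to a cell function.

\subsection{The equations}

Let $C$ be a cell of $Y$, and add a point $z$ to $Y$. Then $C$ is divided into one, two, or four cells $C'$ of $Y \cup z$, which we call its \defn{pieces}. Put $\delta=1$ if $z \in C$, and $\delta=0$ otherwise. We call $m$ \defn{additive} if we always have
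\begin{equation} \tag{L} \label{L}
m(C)=\delta+\sum_{C'} m(C').
\end{equation}
This is axiom (c) for two one-point extensions. Indeed, the amalgamations that keep the two new points distinct correspond to the pieces, and there is one that identifies them exactly when $z \in C$. Next, by axiom (b), adding two points $x$ and $y$ in either order gives
\begin{equation} \tag{Q} \label{Q}
m(x \mid Y) \, m(y \mid Y \cup x)=m(y \mid Y) \, m(x \mid Y \cup y).
\end{equation}

\begin{proposition} \label{prop:onepoint}
Restriction is a bijection from measures on $\fP$ to additive cell functions satisfying \eqref{Q}.
\end{proposition}

\begin{proof}
Let $m$ be such a function. We are forced to define $\mu(Y \to X)$ by adding the points of $X \setminus Y$ one at a time and multiplying the values of $m$. By \eqref{Q}, exchanging two consecutive points does not affect the product. So $\mu$ is well defined, and it satisfies (a) and (b).

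We prove (c) by induction on $\#(X \setminus Y)+\#(Y' \setminus Y)$. It is trivial if either term is $0$, and it is \eqref{L} if both are $1$. Suppose $Y \subsetneq Z \subsetneq X$. Giving $X'$ amounts to giving an amalgamation $W$ of $Z$ and $Y'$ over $Y$ (the union of their images), and then an amalgamation $X'$ of $X$ and $W$ over $Z$. Induction gives
\begin{displaymath}
\sum_W \mu(Y' \to W) \sum_{X'} \mu(W \to X') = \mu(Y \to Z) \, \mu(Z \to X) = \mu(Y \to X).
\end{displaymath}
Suppose instead that $Y \subsetneq Z \subsetneq Y'$. We now choose an amalgamation $W$ of $X$ and $Z$ over $Y$, and then an amalgamation $X'$ of $W$ and $Y'$ over $Z$. Induction gives
\begin{displaymath}
\sum_W \sum_{X'} \mu(Y' \to X') = \sum_W \mu(Z \to W) = \mu(Y \to X). \qedhere
\end{displaymath}
\end{proof}

\section{The main result} \label{s:main}

In \S \ref{s:main}, we solve \eqref{L}, reduce \eqref{Q} to \eqref{R1} and \eqref{R2}, and deduce Theorem~\ref{thm:main}.

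\subsection{Corners}

Number the directions NE, NW, SW, SE by $0,1,2,3 \in \bZ/4$, and number the corners of each cell accordingly. Let $C$ be a cell of $Y$. A side of $C$ is \defn{outer} if it lies on the boundary of the square; such sides are not oriented. Any other side lies on a line through a unique point of $Y$, and we orient it toward that point. (The point may be an end of the side, but is never interior to it.) A corner is a \defn{sink} of $C$ if both sides of $C$ that meet there point toward it. In particular, a corner that belongs to $Y$ is a sink. A corner is \defn{extreme} if it is a corner of the square.

Given parameters $e_i, r_i \in k$, define the \defn{weight} of corner $i$ of $C$ by
\begin{equation} \label{eq:weight}
w_i(C)=\begin{cases}
r_i & \text{if it is extreme,} \\
s-e_{i+2} & \text{if it is a point of $Y$,} \\
s & \text{if it is any other sink,} \\
0 & \text{otherwise,}
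\end{cases}
\end{equation}
and define a cell function by the \defn{corner formula}
\begin{equation} \label{eq:corner}
m(C)=-s+w_0(C)+w_1(C)+w_2(C)+w_3(C).
\end{equation}
Figure~\ref{f:grids} shows some examples. The symmetries of the square preserve this formula, as well as \eqref{R1} and \eqref{R2}, provided that the parameters are permuted along with the directions. We use this freely.

\begin{figure}[ht] \centering \small
\begin{tikzpicture}[x=1.2cm,y=1.2cm,baseline=(current bounding box.center)]
\draw[gray] (0,0) rectangle (2,2);
\draw[ar] (1,0)--(1,1); \draw[ar] (1,2)--(1,1);
\draw[ar] (0,1)--(1,1); \draw[ar] (2,1)--(1,1);
\node[dot] at (1,1) {};
\node at (.5,1.5) {$q_1$}; \node at (1.5,1.5) {$q_0$};
\node at (.5,.5) {$q_2$}; \node at (1.5,.5) {$q_3$};
\end{tikzpicture}
\quad
\begin{tikzpicture}[x=1.9cm,y=1.2cm,baseline=(current bounding box.center)]
\draw[gray] (0,0) rectangle (3,3);
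\draw[ar] (1,0)--(1,1); \draw[ar] (1,2)--(1,1); \draw[ar] (1,3)--(1,2);
\draw[ar] (2,0)--(2,1); \draw[ar] (2,1)--(2,2); \draw[ar] (2,3)--(2,2);
\draw[ar] (0,1)--(1,1); \draw[ar] (2,1)--(1,1); \draw[ar] (3,1)--(2,1);
\draw[ar] (0,2)--(1,2); \draw[ar] (1,2)--(2,2); \draw[ar] (3,2)--(2,2);
\node[dot] at (1,1) {}; \node[dot] at (2,2) {};
\node at (.5,2.5) {$r_1$}; \node at (1.5,2.5) {$-e_1$}; \node at (2.5,2.5) {$q_0$};
\node at (.5,1.5) {$-e_1$}; \node at (1.5,1.5) {$e_1{+}e_3{-}1$}; \node at (2.5,1.5) {$-e_3$};
\node at (.5,.5) {$q_2$}; \node at (1.5,.5) {$-e_3$}; \node at (2.5,.5) {$r_3$};
\end{tikzpicture}
\quad
\begin{tikzpicture}[x=1.9cm,y=1.2cm,baseline=(current bounding box.center)]
\draw[gray] (0,0) rectangle (3,3);
\draw[ar] (2,0)--(2,1); \draw[ar] (2,2)--(2,1); \draw[ar] (2,3)--(2,2);
\draw[ar] (1,0)--(1,1); \draw[ar] (1,1)--(1,2); \draw[ar] (1,3)--(1,2);
\draw[ar] (3,1)--(2,1); \draw[ar] (1,1)--(2,1); \draw[ar] (0,1)--(1,1);
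\draw[ar] (3,2)--(2,2); \draw[ar] (2,2)--(1,2); \draw[ar] (0,2)--(1,2);
\node[dot] at (2,1) {}; \node[dot] at (1,2) {};
\node at (.5,2.5) {$q_1$}; \node at (1.5,2.5) {$-e_0$}; \node at (2.5,2.5) {$r_0$};
\node at (.5,1.5) {$-e_2$}; \node at (1.5,1.5) {$e_0{+}e_2{-}1$}; \node at (2.5,1.5) {$-e_0$};
\node at (.5,.5) {$r_2$}; \node at (1.5,.5) {$-e_2$}; \node at (2.5,.5) {$q_3$};
\end{tikzpicture}
\caption{The values of \eqref{eq:corner} on the cells of $1$, $12$, and $21$.}
\label{f:grids}
\end{figure}

\subsection{Linear equations}

The corner formula is the general solution of \eqref{L}.

\begin{proposition} \label{prop:linear}
The function \eqref{eq:corner} is additive. Every additive cell function has this form, for a unique choice of the eight parameters.
\end{proposition}

\begin{proof}
Let $C$ be a cell of $Y$ and add a point $z$. Each corner of $C$ keeps its weight in the piece that inherits it. This proves \eqref{L} if there is one piece.

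If there are two pieces, we may assume that $z$ lies above $C$. The cut points up, so its lower end has weight $0$ in both pieces. The top side of $C$ is oriented, so the upper end of the cut is a sink of exactly one piece. This contributes $s$, which cancels the extra term $-s$.

If there are four pieces then $z \in C$. The cuts point toward $z$, so their ends on the boundary of $C$ have weight $0$. The piece $C_i$ in direction $i$ from $z$ has $z$ as its corner $i+2$, and so
\begin{equation} \label{eq:piece}
m(C_i)=w_i(C)-e_i.
\end{equation}
These four values add up to $m(C)-1$. Thus $m$ is additive.

Now let $m'$ be any additive cell function. Figure~\ref{f:grids} exhibits the $q_i$ and $r_i$ as the values of $m$ on eight cells: the four quadrants at a single point, and two cells each of $12$ and $21$. Since $e_i=r_i-q_i$, there is a unique choice of parameters for which $d=m'-m$ vanishes on these eight cells. We show that $d=0$.

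For a rectangle $S$ made up of cells of $Y$, let $d(S)$ be the sum of $d$ over those cells. Since $d$ satisfies \eqref{L} without the term $\delta$, this sum does not change when $Y$ is enlarged. It vanishes on the quadrants at any point, and hence on the whole square. In the grid of $12$, therefore, $d$ vanishes on the four corner cells. It vanishes on the four edge cells, as each forms a quadrant together with the NW or SE cell. It then vanishes on the central cell as well. The same holds for $21$. Finally, in the grid of an arbitrary $Y$, a rectangle $S$ whose SW corner is extreme is cut out by at most two points of $Y$, so $d(S)=0$. By inclusion--exclusion, every cell is a signed sum of such rectangles.
\end{proof}

\subsection{Quadratic equations}

Let $m$ be given by \eqref{eq:corner}. In an instance of \eqref{Q}, we write $C$ and $D$ for the cells of $Y$ containing $x$ and $y$.

\begin{proposition} \label{prop:two}
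All instances of \eqref{Q} with $C \ne D$ hold if and only if \eqref{R1} holds.
\end{proposition}

\begin{proof}
If $C$ and $D$ share neither a row nor a column, both sides of \eqref{Q} are $m(C)m(D)$. Suppose they share a column, say with $C$ below $D$. Adding $y$ to $Y$ cuts $C$ into left and right pieces $C_L$ and $C_R$, and adding $x$ to $Y$ cuts $D$ into $D_L$ and $D_R$. If $x$ is to the left of $y$ then \eqref{Q} reads $m(C)m(D_R)=m(D)m(C_L)$; otherwise $L$ and $R$ are exchanged. Either way, expanding $m(C)$ and $m(D)$ by additivity turns it into
\begin{equation} \label{eq:LR}
m(C_L) \, m(D_L)=m(C_R) \, m(D_R).
\end{equation}

We compute the left product. Suppose that the left side of $C$ is outer or points up. The right side of $C_L$ points up, so $C_L$ has exactly one sink, namely the corner toward which its top side points. (If the left side is outer then the top side points right.) Hence $m(C_L)$ is $r_2$ if the SW corner of $C$ is extreme, $-e_3$ if the NW corner of $C$ is in $Y$, and $0$ otherwise. Symmetrically, suppose that the left side of $D$ is outer or points down. Then $m(D_L)$ is $r_1$ if the NW corner of $D$ is extreme, $-e_0$ if the SW corner of $D$ is in $Y$, and $0$ otherwise.

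If the left sides are outer, both computations apply. If not, these sides lie on the line through some $a \in Y$. If $a$ is strictly above the top of $C$ then $m(C_L)=0$. If $a$ is strictly below the bottom of $D$ then $m(D_L)=0$. Otherwise $a$ is a common corner of $C$ and $D$, and again both computations apply. Thus
\begin{displaymath}
m(C_L) \, m(D_L)=\begin{cases}
r_1r_2 & \text{if $C$ and $D$ are the SW and NW cells of the grid,} \\
e_3e_0 & \text{if $C$ and $D$ share a left corner that belongs to $Y$,} \\
0 & \text{otherwise.}
\end{cases}
\end{displaymath}
By reflection, $m(C_R) \, m(D_R)$ is $r_3r_0$, $e_1e_2$, or $0$ in the mirror-image cases. So \eqref{eq:LR} always holds if these four monomials vanish. Conversely, for $Y=12$ each of the four monomials arises from some pair $(C,D)$, and no pair gives rise to two of them. So \eqref{eq:LR} forces all four to vanish. By rotation, cells in a common row account for the other four relations in \eqref{R1}.
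\end{proof}

\begin{proposition} \label{prop:one}
Assume \eqref{R1}. All instances of \eqref{Q} with $C=D$ hold if and only if \eqref{R2} holds.
\end{proposition}

\begin{proof}
Put $c_i=w_i(C)-e_i$, so that $m(C)=1+c_0+c_1+c_2+c_3$. If $y$ lies in direction $i$ from $x$ then, by \eqref{eq:piece}, equation \eqref{Q} reads $m(C)c_i=m(C)c_{i+2}$. The conditions imposed by $C$ are therefore
\begin{equation} \label{eq:same}
m(C)(c_0-c_2)=0, \qquad m(C)(c_1-c_3)=0.
\end{equation}

First suppose that $Y$ is non-empty. Then every side of $C$ has an end that is neither extreme nor a sink: take the tail of an oriented side, or a non-extreme end of an outer side. It follows that two opposite corners have weight $0$, and after a rotation we may assume that $w_1(C)=w_3(C)=0$. With $h=1-e_1-e_3$, we have $m(C)=c_0+c_2+h$, and \eqref{eq:same} becomes
\begin{equation} \label{eq:diag}
c_0(c_0+h)=c_2(c_2+h), \qquad (c_0+c_2+h)(e_1-e_3)=0.
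\end{equation}
For $i \in \{0,2\}$, the four cases of \eqref{eq:weight} give, in order,
\begin{equation} \label{eq:values}
c_i = q_i, \qquad c_i=-h, \qquad c_i=e_{i+2}-h, \qquad c_i=-e_i.
\end{equation}

The NE cell of the permutation $1$ has $(c_0,c_2)=(q_0,-h)$, and there \eqref{eq:diag} says $q_0(q_0+h)=0$ and $q_0(e_1-e_3)=0$. The top middle cell of $21$ has $(c_0,c_2)=(-e_0,-h)$, and there \eqref{eq:diag} gives $e_0^2=e_0h$, which equals $e_0$ by \eqref{R1}. These three relations and their rotations make up \eqref{R2}, which is therefore necessary.

Conversely, assume \eqref{R2}. Since $e_1$ and $e_3$ are idempotent, $h(e_1-e_3)=0$. Hence the pair of equations
\begin{equation} \label{eq:root}
c(c+h)=0, \qquad c(e_1-e_3)=0
\end{equation}
is preserved by $c \mapsto -c-h$. It holds for $c=0$, $q_0$, $q_2$, $-e_0$, $-e_2$ by \eqref{R1} and \eqref{R2}, and so it holds for every value in \eqref{eq:values}. This proves \eqref{eq:diag}.

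It remains to check \eqref{eq:same} when $Y$ is empty. Here $c_i=q_i$ for all $i$, and
\begin{displaymath}
m(C)=(q_0+q_2+h)+r_1+r_3.
\end{displaymath}
The first summand annihilates $q_0-q_2$ by \eqref{eq:root}. So do the others, since for odd $j$ we have
\begin{displaymath}
r_j(q_0-q_2)=r_j(e_2-e_0)=q_j(e_2-e_0)=0,
\end{displaymath}
using \eqref{R1} twice and then \eqref{R2}. This gives the first equation in \eqref{eq:same}, and the second follows by rotation.
\end{proof}

\subsection{The main theorem} \label{ss:proof}

We can now identify $\Theta(\fP)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the quotient of $\bZ[e_0, \ldots, e_3, r_0, \ldots, r_3]$ by \eqref{R1} and \eqref{R2}. Propositions~\ref{prop:onepoint}, \ref{prop:linear}, \ref{prop:two}, and~\ref{prop:one} identify $k$-valued measures with homomorphisms $A \to k$, naturally in the commutative ring $k$. Hence $\Theta(\fP) \cong A$.

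Call a subset of $\bZ/4$ \defn{independent} if it has no two consecutive elements. There are seven such sets: the empty set, four singletons, $\{0,2\}$, and $\{1,3\}$. The commutative ring freely generated by four idempotents $f_i$ is $\bZ^{16}$, with one factor for each subset of $\bZ/4$. Its quotient by the relations $f_if_{i+1}=0$ is $\bZ^7$, with one factor for each independent set. Applying this to the $e_i$, we find $A=\prod_I A_I$, where $I$ runs over the independent sets, and $A_I$ is obtained by setting $e_i=1$ for $i \in I$ and $e_i=0$ for $i \notin I$. There are two kinds of factors.
\begin{itemize}
\item Suppose $I$ is $\varnothing$, $\{0,2\}$, or $\{1,3\}$. Then $s=\pm 1$ and $e_{i-1}=e_{i+1}$, and the relations reduce to $r_i^2=sr_i$ and $r_ir_{i+1}=0$. Taking $f_i=sr_i$ above, we get $A_I \cong \bZ^7$.
\item Suppose $I=\{j\}$. The middle relation in \eqref{R2} gives $r_{j-1}=r_{j+1}=0$. The only relations left are $q_j(q_j+1)=0$ and $q_{j+2}(q_{j+2}+1)=0$, and so $A_I \cong \bZ^4$.
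\end{itemize}
Thus $A \cong (\bZ^7)^3 \times (\bZ^4)^4=\bZ^{37}$. The homomorphisms from this ring to $\bZ$ are its 37 projections, and the theorem follows.
\end{proof}

\appendix

\section{The thirty-seven measures} \label{s:list}

By \S \ref{ss:proof}, a $\bZ$-valued measure is given by a pair $(I,J)$ of independent sets, where $I$ specifies the $e_i$. If $\# I$ is even then $J$ is arbitrary, and $r_i$ is $s$ for $i \in J$ and $0$ otherwise. If $I=\{j\}$ then $J \subseteq \{j,j+2\}$, and $q_i$ is $-1$ for $i \in J$ and $0$ otherwise.

On the ten classes tabulated in \cite[Appendix~C]{Sno1}, the corner formula gives
\begin{displaymath}
\begin{array}{cccccccccc}
x_1 & x_2 & x_3 & x_4 & x_5 & x_8 & x_9 & x_{14} & x_{15} & x_{60} \\ \hline
1+\sum_i q_i & q_2 & q_0 & q_3 & q_1 & -e_3 & -e_1 & -e_2 & -e_0 & s
\end{array}
\end{displaymath}
Substituting recovers Snowden's table. His number for the measure $(I,J)$ is shown below.
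\begin{displaymath}
\begin{array}{c|ccccccc}
I \,\backslash\, J & \varnothing & \{0\} & \{1\} & \{2\} & \{3\} & \{0,2\} & \{1,3\} \\ \hline
\varnothing & 25 & 10 & 12 & 9  & 11 & 30 & 34 \\
\{0,2\}     & 31 & 15 & 20 & 16 & 19 & 27 & 37 \\
\{1,3\}     & 35 & 18 & 13 & 17 & 14 & 36 & 26 \\ \hline
\{0\}       & 24 & 8  &    & 7  &    & 29 &    \\
\{1\}       & 22 &    & 4  &    & 3  &    & 33 \\
\{2\}       & 23 & 6  &    & 5  &    & 28 &    \\
\{3\}       & 21 &    & 2  &    & 1  &    & 32
\end{array}
\end{displaymath}

We also recover his observation that these measures take values in $\{-1,0,1\}$. For a cell $C$ of a non-empty permutation, rotated as in Proposition~\ref{prop:one}, equation \eqref{eq:root} gives $c_0,c_2 \in \{0,-h\}$. Thus $m(C) \in \{-h,0,h\}$, and $|h| \le 1$. The cell of the empty permutation has value $\pm(1-\# J)$. All other values are products of these.

\end{document}
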